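\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Limit laws for hull perimeters]{A short derivation of the limit laws for hull perimeters in large planar triangulations and quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a planar map with two marked vertices at distance $k$, the hull perimeter at distance $d<k$ is the length of a cycle that runs at distance $d$ from one vertex and shields it from the other. For infinitely large triangulations and quadrangulations, Guitter obtained three limit laws: the law of this perimeter for infinite $k$, its law when $d$ is proportional to $k$, and the joint law at two distances. We give a short proof of all three, for both families at once. The combinatorial part is a single cut, which shows that a hull can be exchanged for any other hull of the same perimeter. The limit of large maps is then computed by the chain rule from two power laws of the classical two-point function. No recursion relation or scaling function is needed, and every calculation can be done by hand.
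\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Hulls are a convenient probe of the metric structure of random planar maps. Informally, take a map with two marked vertices $v_0$ and $v_1$ at distance $k$ and remove the ball of radius $d<k$ around $v_0$. What remains has several components, one of which contains $v_1$. The \emph{hull} is the ball together with all the other components, and the \emph{hull perimeter} $\mathcal L(d)$ is the length of its boundary. In a very large map, $\mathcal L(d)$ is of order $d^2$.

When $v_1$ is at infinity, the limit law of $\mathcal L(d)/d^2$ was found by Krikun \cite{K1,K2} through a branching process. Curien and Le Gall \cite{CLG1,CLG2} described the whole limit process, and M\'enard \cite{M} recovered it from Krikun's decomposition. Guitter \cite{G}, with a different convention for the boundary, computed the laws at one and two distances for $k=\infty$, and discovered the law in the regime where $d/k$ has a limit in $(0,1)$. These three results of \cite{G} are the ones we prove, with Guitter's convention.

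The derivation in \cite{G}, continued in \cite{Ge,Gr}, iterates the recursion relations of \cite{Gt,Gq} and follows the hull boundary through nested sub-slices. For the last two laws it then passes to a scaling limit of the resulting generating functions, and identifies the large $k$ behaviour of their singular part by a consistency argument. For $d$ proportional to $k$, this requires a high-order expansion of an involved scaling function. We replace both stages.
\begin{itemize}
\item In place of the recursion, we cut the map once, along the hull boundary. The outer piece never has to be enumerated: it fits on hulls of every radius, so the two-point function determines its generating function.
\item In place of the scaling function, we observe that the singular coefficient which counts large maps obeys the chain rule. Each limit law is then a single derivative of an elementary function.
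\end{itemize}
The argument also proves that the successive limits exist. Apart from the definition of the hull boundary, its inputs are the two-point function of \cite{BDG,DF,BG}, which does not involve hulls, and the transfer theorem of singularity analysis.

Several ideas are borrowed. Absorbing a weight on the perimeter into a non-integer distance is Guitter's device, and our formula \eqref{eq:exact} is equivalent, for one or two distances, to formulas of \cite[Section~3]{G}. The cutting of a hull along leftmost geodesics comes from \cite{BG,Gt,Gq}. Exchanging hulls is a form of the spatial Markov property used in \cite{AS,K1}.

Section~\ref{sec:summary} contains the definitions and the three theorems. Section~\ref{sec:exchange} expresses the generating function of hull perimeters through the two-point function. Section~\ref{sec:large} takes the limits and yields the Laplace transforms, and Section~\ref{sec:conclusion} offers a few comments. The transforms are inverted in Appendix~\ref{app}.

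\section{Summary of the results}
\label{sec:summary}

\subsection{Definition of the hull boundary}
\label{sec:definitions}

Loops and multiple edges are allowed. The label (q) refers to quadrangulations and (t) to triangulations.

A \emph{slice} is a planar map with inner faces of degree $4$ (q) or $3$ (t), bounded by a simple cycle made of three paths: in counterclockwise order, the \emph{base}, the \emph{right side} and the \emph{left side}. The sides meet at the \emph{apex} $v_0$. The left side must be a geodesic, and the right side must be the only geodesic between its ends. The \emph{height} of a vertex is its distance to $v_0$. Suppose that the base is a single edge and that the left side has length $\ell$. We speak of an \emph{$\ell$-slice} if the right side has length $\ell-1$, and of an \emph{$\ell$-isoslice} if it has length $\ell$. A lone edge counts as a $1$-slice.

A \emph{$k$-pointed-rooted map} has a marked vertex $v_0$ and a root edge going from a vertex $v_1$ at distance $k\geq2$ from $v_0$ to a vertex at distance $k-1$. Opening it along the leftmost geodesic to $v_0$ that starts with the root edge gives a bijection with $k$-slices \cite{BG}. The hull boundary is defined on the slice, so we work with $k$-slices throughout.

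Put $j_0=1$ in case (q) and $j_0=0$ in case (t), and let $j_0<d<k$. A \emph{step at level $d$} is a path with distinct endpoints whose successive heights are $d-1,d,d-1$ (q) or $d,d$ (t). Walk from $v_1$ along the base and the right side to the vertex of height $d-1$ (q) or $d$ (t). From there, take the leftmost step at level $d$, and repeat until a step ends on the left side. This produces a simple path $\gamma_d$, with $v_0$ on its right and $v_1$ on its left, called the \emph{hull boundary}. This is the definition of \cite[Section~2.1]{G}; the argument showing that it is well posed is in Section~3.1 of \cite{Gt} and of \cite{Gq}.

Let $p(d)\geq1$ be the number of steps of $\gamma_d$. The hull perimeter is its length, $\mathcal L(d)=2p(d)$ in case (q) and $\mathcal L(d)=p(d)$ in case (t).

\subsection{The three limit laws}
\label{sec:results}

Choose a $k$-pointed-rooted map uniformly among those with a given number of faces. We write $P_k,E_k$ for the limit law of the perimeters as this number tends to infinity with $k$ fixed, and $P_\infty,E_\infty$ for the further limit $k\to\infty$. Set
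\[
L(d)=\frac{\mathcal L(d)}{d^2},\qquad c=\frac13\ \text{ (q)},\qquad c=\frac12\ \text{ (t)}.
\]
Below, $\tau,\tau_1,\tau_2\geq0$.

\subsubsection{One distance, infinite $k$}
\begin{theorem}
\label{th:one}
As $d\to\infty$,
\[
E_\infty\big(e^{-\tau L(d)}\big)\to(1+c\tau)^{-3/2}.
\]
Thus $L(d)$ converges in law, with limit density $\mathcal P(L)=\dfrac{2}{\sqrt\pi}\dfrac{\sqrt L}{c^{3/2}}\,e^{-L/c}$.
\end{theorem}

\subsubsection{One distance, proportional to $k$}
\begin{theorem}
\label{th:two}
Let $k\to\infty$ and $d/k\to u\in(0,1)$. Put $b=(1-u)^2/u^2$ and $\sigma=b(1+c\tau)-1$. Then
\begin{equation}
E_k\big(e^{-\tau L(d)}\big)\to u^3f_1+u(1-2u)f_2+\frac{(1-2u)(1-u)^2(1-2u+2u^2)}{u^3}f_3,
\label{eq:F}
\end{equation}
where
\begin{align*}
\sigma^3f_1&=\frac{8\sigma^4+47\sigma^3+90\sigma^2+120\sigma+48}{4(\sigma+1)^{5/2}}-12,\\
\sigma^3f_2&=\frac{4\sigma^4+19\sigma^3+30\sigma^2+68\sigma+32}{4(\sigma+1)^{5/2}}+3\sigma-8,\\
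\sigma^4f_3&=\frac{4\sigma^5+16\sigma^4-7\sigma^2-40\sigma-24}{4(\sigma+1)^{5/2}}+3\sigma^2-5\sigma+6,
\end{align*}
and the $f_i$ are extended by continuity to $\sigma=0$. Thus $L(d)$ converges in law, with limit density
\begin{equation}
\mathcal P(L;u)=\mathcal P(L)\,
\frac{\big(\sqrt{\pi\ell}\,e^\ell(1-\operatorname{erf}\sqrt\ell)-1\big)\,q_1(\ell)+q_2(\ell)}{4(\sqrt b+b)^3},
\qquad \ell=\frac{L}{cb},
\label{eq:density}
\end{equation}
where
\begin{align*}
q_1(\ell)&=2b(b^2-1)\ell^2-(5b^3+3b+4)\ell+6(b^3-1),\\
q_2(\ell)&=b(15b^2-1)\ell+2(5b^3-1).
\end{align*}
\end{theorem}

The proof gives \eqref{eq:F} in the shorter form \eqref{eq:short}.

\subsubsection{Two distances, infinite $k$}
\begin{theorem}
\label{th:three}
Let $d_1\to\infty$ and $d_2/d_1\to v>1$. Put $\omega=\sqrt{1+c\tau_1}$. Then
\begin{equation}
E_\infty\big(e^{-\tau_1L(d_1)-\tau_2L(d_2)}\big)\to
\frac{v^3}{\big(v^2\omega^2+c\tau_2(1+(v-1)\omega)^2\big)^{3/2}}.
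\label{eq:joint}
\end{equation}
Thus $(L(d_1),L(d_2))$ converges in law, with limit density
\begin{equation}
\mathcal P(L_1,L_2;v)=\mathcal P(L_1)\,\frac{\sqrt2\,v^2e^{-t^2/2}}{c(v-1)^2}
\sum_{n\geq0}\frac{(-1)^n\pi_n(t)}{(n+1)!\,\Gamma(\frac{n+1}2)}\Big(\frac{L_1}{c(v-1)^2}\Big)^{n/2},
\label{eq:jointdensity}
\end{equation}
where $t=\frac{v}{v-1}\sqrt{2L_2/c}$ and $\pi_n(t)=-e^{t^2/2}\,\partial_t^{n+1}\big(t^ne^{-t^2/2}\big)$.
\end{theorem}

Expanding the square in \eqref{eq:joint} gives the expression printed in \cite{G}.

\section{The two-point function and the hull perimeter}
\label{sec:exchange}

\subsection{The two-point function}

Give each inner face the weight $g$ in case (q). In case (t) give it the weight $\sqrt g$, since a $k$-slice has an even number of triangles. Let $R_j$ be the generating function of $\ell$-slices with $1\leq\ell\leq j$. Let $T_j$ be that of $\ell$-slices (q), or of $\ell$-isoslices (t), with $j_0<\ell\leq j$. Define the series $R=1+O(g)$ and $x=O(g)$, and the number $\rho$, by
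\begin{equation}
\begin{aligned}
&\text{(q)}& R&=1+3gR^2,&\quad x&=gR^2(1+x+x^2),&\quad \rho&=1/12,\\
&\text{(t)}& R^2&=1+8gR^3,& x&=gR^3(1+x)^2,& \rho&=1/(12\sqrt3).
\end{aligned}
\label{eq:Rx}
\end{equation}
Both series have non-negative coefficients and radius of convergence $\rho$. At $g=\rho$ we have $x=1$, and $R=2$ (q) or $R=\sqrt3$ (t). Write $x=e^{-2a}$ and $\sh z=\sinh(az)$. The classical formulas of \cite{BDG,DF,BG}, also found in \cite{Gt,Gq}, are
\begin{equation}
\begin{aligned}
&\text{(q)}& R_j&=R\Big(1-\frac{\sh1\sh2}{\sh{j+1}\sh{j+2}}\Big),&\quad
T_j&=gR^3\Big(1-\frac{\sh2\sh3}{\sh{j+1}\sh{j+2}}\Big),\\
&\text{(t)}& R_j&=R\Big(1-\frac{\sh1^2}{\sh{j+1}^2}\Big),&
T_j&=\sqrt g\,R^2\Big(1-\frac{\sh1\sh2}{\sh{j+1}\sh{j+2}}\Big).
\end{aligned}
\label{eq:twopoint}
\end{equation}
They are usually written as rational functions of $x$ and $x^j$. For example, the first bracket is $\frac{(1-x^j)(1-x^{j+3})}{(1-x^{j+1})(1-x^{j+2})}$.

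For $0<g<\rho$, we use \eqref{eq:twopoint} to define $R_y$ and $T_y$ for all real $y\geq j_0$. Then $T_y$ increases strictly from $T_{j_0}=0$ to a limit $T_\infty$. For $\alpha\in[0,1]$ we may therefore define $\varphi_\alpha(y)\in[j_0,y]$ by
\begin{equation}
T_{\varphi_\alpha(y)}=\alpha\,T_y.
\label{eq:phi}
\end{equation}

\subsection{Exchanging hulls}

Cutting a $k$-slice along $\gamma_d$ gives two pieces, each with a copy of $\gamma_d$. The \emph{hull} contains $v_0$ and the \emph{cap} contains $v_1$. For $d>j_0$, a \emph{$(d,p)$-hull} is any slice whose base consists of $p$ steps at level $d$.

\begin{lemma}
\label{lem:exchange}
\textup{(i)} The generating function of $(d,p)$-hulls is $T_d^p-T_{d-1}^p$.

\textup{(ii)} The hull of a $k$-slice with $p(d)=p$ is a $(d,p)$-hull. Replacing it by any $(d',p)$-hull gives a $(k-d+d')$-slice in which the seam is $\gamma_{d'}$. For $2\leq m<k-d$, the new path $\gamma_{d'+m}$ is the old path $\gamma_{d+m}$.
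\end{lemma}

\begin{proof}
We use two remarks. First, consider an integer function on the vertices that vanishes at $v_0$, changes by at most $1$ along edges, and has a descending edge at every other vertex. Such a function is the distance to $v_0$. Second, a descending path to $v_0$ is the only geodesic between its ends exactly when none of its vertices has a second descending edge.

(i) This is the usual slice decomposition \cite{BG}, which we recall. Draw the leftmost geodesics to $v_0$ from the $p+1$ endpoints of the steps. The two outermost are the sides. When two consecutive geodesics meet, the region they enclose has no vertex lower than the meeting point, so they continue together. By the two remarks, this region is an $\ell$-slice (q) or an $\ell$-isoslice (t), where $d-\ell$ is the height of the meeting point. In case (q), one edge of the step is its base and the other starts its left side. We have $\ell>j_0$ because a step has distinct endpoints. The sides of the hull meet only at $v_0$ exactly when $\ell=d$ for at least one region.

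Conversely, take $p$ such pieces with $j_0<\ell\leq d$ and $\max\ell=d$. Prolong each by a path of length $d-\ell$ at its apex, and glue consecutive sides along equal heights, starting from the endpoints of the steps. By the same remarks, this gives a $(d,p)$-hull whose leftmost geodesics are the gluing lines. The sequences of pieces are counted by $T_d^p-T_{d-1}^p$.

(ii) Every geodesic from the cap to $v_0$ meets $\gamma_d$, so no vertex of the cap is lower than the endpoints of the steps. The descending edges at these endpoints therefore lie in the hull. In case (q), the midpoints have descending edges on $\gamma_d$ itself. Hence the heights in the hull are its own distances to $v_0$, and it is a $(d,p)$-hull.

After the replacement, keep the heights of the new hull and add $d'-d$ to those of the cap. The two agree on the seam. By the first remark they are the distances to the new apex, and by the second the new map is a $(k-d+d')$-slice.

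Suppose that some step at level $d'$ branches off to the left of the seam. Then there is such a step lying entirely in the cap. Indeed, a step can enter the hull only in case (q), when its first edge lies strictly to the left and ends on the seam; it can then be finished along the seam instead. A step inside the cap was already available in the original slice, which contradicts the definition of $\gamma_d$. So the seam is $\gamma_{d'}$.

Finally, for $m\geq2$ the construction of $\gamma_{d+m}$ starts in the cap and uses only vertices of height greater than $d$. It never meets the seam, so the replacement does not affect it.
\end{proof}

\subsection{Controlling the perimeters}

Fix weights $\alpha_1,\dots,\alpha_\nu\in[0,1]$ and integer gaps $m_1,\dots,m_{\nu-1}\geq2$ and $m_\nu\geq1$. The theorems need only $\nu=1$ and $\nu=2$. For an integer $d>j_0$, set
\[
d_1=d,\qquad d_{i+1}=d_i+m_i,\qquad k=d_{\nu+1}.
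\]
Let $Z(d)$ be the generating function of $k$-slices with the extra weight $\prod_i\alpha_i^{p(d_i)}$. For real $y\geq j_0$, set
\[
y_1=y,\qquad y_{i+1}=\varphi_{\alpha_i}(y_i)+m_i,\qquad \Psi(y)=y_{\nu+1}.
\]

\begin{lemma}
\label{lem:exact}
For $0<g<\rho$,
\begin{equation}
Z(d)=R_{\Psi(d)}-R_{\Psi(d-1)}.
\label{eq:exact}
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction on $\nu$ both \eqref{eq:exact} and the fact that $R_{\Psi(y)}$ is an analytic function of $x^y$ on the closed interval $[0,x^{j_0}]$. For $\nu=0$ we have $\Psi(y)=y$, and both claims are clear.

Let $\nu\geq1$. By Lemma~\ref{lem:exchange}, any cap can be combined with any hull of the same perimeter, and the cap determines $p(d_2),\dots,p(d_\nu)$. Hence
\begin{equation}
Z(d)=A(\alpha_1T_d)-A(\alpha_1T_{d-1}),\qquad A(T)=\sum_{p\geq1}A_pT^p,
\label{eq:cap}
\end{equation}
where $A_p$ counts weighted caps with $p$ steps and \emph{depends neither on $d$ nor on $\alpha_1$}. Let $G(y)$ be the value of $R_{\Psi(y)}$ for $\alpha_1=1$. With this value only $\nu-1$ perimeters are weighted. By induction, $G(y)$ is analytic in $x^y$ and $A(T_d)-A(T_{d-1})=G(d)-G(d-1)$. Summing over $d$ gives
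\begin{equation}
A(T_y)=G(y)-G(j_0)
\label{eq:A}
\end{equation}
for every integer $y\geq j_0$.

For integer $j$, the series $A(T_j)$ counts distinct slices with weights at most $1$, so it is at most $R(\rho)$ at $g=\rho$. Given $g<\rho$, choose $j$ with $T_j(\rho)>T_\infty(g)$. Since $A_p(g)\leq A_p(\rho)$, the radius of convergence of $A$ exceeds $T_\infty(g)$. Both sides of \eqref{eq:A} are thus analytic in $x^y\in[0,x^{j_0}]$. They agree on a sequence tending to $0$, so \eqref{eq:A} holds for all real $y\geq j_0$. Replacing $y$ by $\varphi_{\alpha_1}(y)$ gives
\[
A(\alpha_1T_y)=R_{\Psi(y)}-G(j_0).
\]
Together with \eqref{eq:cap}, this proves both claims.
\end{proof}

\section{The limit of large maps}
\label{sec:large}

\subsection{Singularity analysis}

Put $s=\sqrt{1-g/\rho}$. Call a function of $s$, and possibly of other variables, \emph{tame} if it is jointly analytic near $s=0$ and has no term linear in $s$. For tame $X$, let $\bar X$ be its value at $s=0$ and $\dot X$ its coefficient of $s^3$. If $X(z)$ and $\zeta$ are tame, then $(\zeta-\bar\zeta)^2=O(s^4)$. So $X(\zeta)$ is tame, and we have the \emph{chain rule}
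\begin{equation}
[s^3]\,X(\zeta)=\dot X(\bar\zeta)+\bar X'(\bar\zeta)\,\dot\zeta.
\label{eq:chain}
\end{equation}
We use the transfer theorem \cite[Chapter~VI]{FS} in the following form. If a power series $X(g)$ is analytic at every point $g\neq\rho$ of the disc $|g|\leq\rho$, and is a tame function of $s$ near $\rho$, then
\begin{equation}
[g^N]\,X=\frac{3}{4\sqrt\pi}\,\big(\dot X+o(1)\big)\,\rho^{-N}N^{-5/2}\qquad(N\to\infty).
\label{eq:transfer}
\end{equation}

\begin{lemma}
\label{lem:powers}
For $z\geq j_0$, the functions $R_z$ and $T_z$ are tame. Their coefficients $\bar R(z)$, $\dot R(z)$, $\bar T(z)$, $\dot T(z)$ are rational in $z$. There are positive constants $K_R,K_T,C$ such that, for $X=R$ and $X=T$,
\begin{equation}
\bar X'(z)\sim2K_X\,z^{-3},\qquad \dot X(z)\sim CK_X\,z^4\qquad(z\to\infty).
\label{eq:powers}
\end{equation}
Moreover,
\begin{equation}
\bar T(z)=\bar T(\infty)\Big(1-\frac{\kappa}{(z+1)(z+2)}\Big),\qquad
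\kappa=6\ \textup{ (q)},\quad \kappa=2\ \textup{ (t)}.
\label{eq:Tbar}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Rx}, $R=1+3/(1+2\cosh2a)$ in case (q) and $R^2=1+2/\cosh^2a$ in case (t). Thus, up to $O(a^4)$, $R$ equals $2(1-2a^2/3)$ or $\sqrt3(1-a^2/3)$. As a function of $R$, the weight $g$ has a non-degenerate maximum $\rho$ at $R(\rho)$. Hence $a^2=\beta s+O(s^2)$ is analytic in $s$, with $\beta>0$.

The four expressions \eqref{eq:twopoint} are analytic in $(z,a^2)$. At $a=0$ the fraction in each is $\kappa_X/D$, where $D$ is $(z+1)(z+2)$ or $(z+1)^2$, and $(\kappa_R,\kappa_T)$ is $(2,6)$ in case (q) and $(1,2)$ in case (t). This gives \eqref{eq:Tbar} and the first estimate, with $K_X=\kappa_X\bar X(\infty)$. Up to $O(a^4)$, the bracket equals $(1-\kappa_X/D)(1+\kappa_Xa^2/3)$ and the prefactor equals $\bar X(\infty)(1-\kappa_Xa^2/3)$. The terms in $a^2$ cancel, so $X_z$ is tame.

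The coefficient of $a^{2n}$ in the fraction is $\kappa_X/D$ times a polynomial in $z$ of degree at most $2n$. Its top term is read from
\[
\Big(\frac{az}{\sinh az}\Big)^2=1-\frac{(az)^2}{3}+\frac{(az)^4}{15}-\frac{2(az)^6}{189}+\cdots.
\]
So in $X_z$ the coefficients of $a^4$ and $a^6$ are rational in $z$. The first is $O(z^2)$ and the second is asymptotic to $2K_Xz^4/189$. The second estimate follows, with $C=2\beta^3/189$.
\end{proof}

Since $\bar T'>0$, the implicit function theorem applies to \eqref{eq:phi}. It shows that $\varphi_\alpha(y)$ is tame, jointly in $\alpha\in[0,1]$ and $y\geq j_0$. The chain rule gives
\begin{equation}
\dot\varphi_\alpha(y)=\frac{\alpha\dot T(y)-\dot T(z)}{\bar T'(z)},\qquad z=\bar\varphi_\alpha(y).
\label{eq:phidot}
\end{equation}
Consequently $\Psi(y)$ and $R_{\Psi(y)}$ are tame, and the coefficient of $s^3$ in the latter is
\begin{equation}
M(y)=\dot R\big(\bar\Psi(y)\big)+\bar R'\big(\bar\Psi(y)\big)\,\dot\Psi(y).
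\label{eq:M}
\end{equation}
The estimates \eqref{eq:powers} concern rational functions, so they may be differentiated. In particular $\dot R(k)-\dot R(k-1)\sim4CK_Rk^3$. From now on $k$ is large enough for this difference to be positive.

\begin{lemma}
\label{lem:limit}
The limit law $P_k$ of $(p(d_1),\dots,p(d_\nu))$ exists, and
\begin{equation}
E_k\Big(\prod_i\alpha_i^{p(d_i)}\Big)=\frac{M(d)-M(d-1)}{\dot R(k)-\dot R(k-1)}.
\label{eq:Ek}
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_{\mathbf p}(g)$ be the coefficient of $\prod_i\alpha_i^{p_i}$ in $Z(d)$. It is tame, as a Taylor coefficient of the tame function \eqref{eq:exact}. We check that it has no other singularity on the circle $|g|=\rho$.

At a point $g\neq\rho$ of this circle, positivity of the coefficients gives $|x|\leq1$ and $|R|<R(\rho)$; the inequality is strict because $R$ has non-zero constant and linear terms. The implicit function theorem then applies to \eqref{eq:Rx}, so $R$ and $x$ are analytic there. Next, $R_y/R$ and $T_y/T_\infty$ are rational in $x$ and $x^y$, and the latter has a simple zero at $x^y=x^{j_0}$. So $x^{\varphi_\alpha(y)}$ is a power series in $\alpha$ with coefficients rational in $x$ and $x^y$. By \eqref{eq:exact}, $Z_{\mathbf p}/R$ is then a rational function of $x$. Thus $Z_{\mathbf p}$ has at worst a pole at our point, and a pole is excluded because $|Z_{\mathbf p}|\leq R(\rho)$ in the disc.

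The same holds for $R_k-R_{k-1}$. By \eqref{eq:transfer}, the probability of $\mathbf p$ converges to $\dot Z_{\mathbf p}/(\dot R(k)-\dot R(k-1))$. These limits are non-negative and have sum at most $1$. Their generating function is the Taylor series at $\alpha=0$ of the right side of \eqref{eq:Ek}, which is analytic on $[0,1]^\nu$. The two therefore agree on $[0,1]^\nu$. When all $\alpha_i=1$ we have $\Psi(y)=y+k-d$ and the right side equals $1$, so the limits form a probability law.
\end{proof}

\subsection{The laws for infinite $k$}

Fix $d_1,\dots,d_\nu$ and let $k\to\infty$. Then $\Psi(y)-k$ does not depend on $k$, so the second term of \eqref{eq:M} tends to $0$. Apply the mean value theorem to $\dot R$ in the numerator and in the denominator of \eqref{eq:Ek}. This gives
\begin{equation}
E_\infty\Big(\prod_i\alpha_i^{p(d_i)}\Big)=\bar\Psi(d)-\bar\Psi(d-1).
\label{eq:Einf}
\end{equation}
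The right side is independent of $k$, continuous in the $\alpha_i$, and equal to $1$ when all $\alpha_i=1$. So $P_\infty$ exists.

Since $\kappa c$ is the length of a step, we have $e^{-\tau L(d)}=\alpha^{p(d)}$ with $\alpha=e^{-\kappa c\tau/d^2}$. Let $d\to\infty$ and $y/d\to Y>0$, and put $z=\bar\varphi_\alpha(y)$. By \eqref{eq:Tbar}, the equation $\bar T(z)=\alpha\bar T(y)$ gives $z^{-2}\sim y^{-2}+c\tau d^{-2}$. Also $\bar\varphi_\alpha'(y)=\alpha\bar T'(y)/\bar T'(z)$. Hence
\begin{equation}
\frac zy\to(1+c\tau Y^2)^{-1/2},\qquad
\bar\varphi'_\alpha(y)\sim\Big(\frac zy\Big)^3\to(1+c\tau Y^2)^{-3/2}.
\label{eq:scaling}
\end{equation}

\begin{proof}[Proof of Theorems~\ref{th:one} and~\ref{th:three}]
The right side of \eqref{eq:Einf} equals $\bar\Psi'(y)$ for some $y\in(d-1,d)$. For $\nu=1$ this is $\bar\varphi_\alpha'(y)$, which tends to $(1+c\tau)^{-3/2}$ by \eqref{eq:scaling} with $Y=1$. This is the Laplace transform of the Gamma density $\mathcal P$.

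For $\nu=2$, take $\alpha_i=e^{-\kappa c\tau_i/d_i^2}$. Then $\bar\Psi'(y)=\bar\varphi'_{\alpha_1}(y)\,\bar\varphi'_{\alpha_2}(y_2)$, where $y_2=\bar\varphi_{\alpha_1}(y)+d_2-d_1$. By \eqref{eq:scaling}, $y_2/d_2\to(\omega^{-1}+v-1)/v$ and
\[
\bar\Psi'(y)\to\omega^{-3}\Big(1+c\tau_2\,\frac{(\omega^{-1}+v-1)^2}{v^2}\Big)^{-3/2},
\]
which is \eqref{eq:joint}. Convergence in law follows from the continuity theorem for Laplace transforms. The density \eqref{eq:jointdensity} is computed in Appendix~\ref{app}.
\end{proof}

\subsection{The law at a finite fraction of $k$}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Take $\nu=1$, $m=k-d$ and $\alpha=e^{-\kappa c\tau/d^2}$. By \eqref{eq:phidot} and \eqref{eq:M},
\[
M(y)=\dot R(z+m)+\frac{\bar R'(z+m)}{\bar T'(z)}\big(\alpha\dot T(y)-\dot T(z)\big),\qquad z=\bar\varphi_\alpha(y).
\]
The numerator of \eqref{eq:Ek} equals $M'(y)$ for some $y\in(d-1,d)$. There $y$, $z$ and $m$ are all of order $k$, and $M'(y)$ is a finite sum of products, each of order $k^3$. In each product we may use \eqref{eq:powers}, its derivatives, and \eqref{eq:scaling}. Dividing by $4CK_Rk^3$, we find that \eqref{eq:Ek} converges to
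\[
\frac14\,\frac{\mathrm d}{\mathrm dy}\Big[(z+m)^4+\frac{z^3(y^4-z^4)}{(z+m)^3}\Big],
\qquad\text{where}\quad\frac{\mathrm dz}{\mathrm dy}=\frac{z^3}{y^3},
\]
evaluated at $y=u$, $m=1-u$, $z=u/\sqrt{1+c\tau}$. With $w=m/z$, the bracket is $y^4U+m^4V$, where
\[
U=\frac1{(1+w)^3},\qquad V=\frac{(1+w)^4-(1+w)^{-3}}{w^4}.
\]
We have $\mathrm d(w^2)/\mathrm dy=-2m^2/y^3$, and $w^2=\sigma+1$ at the point of evaluation. Therefore
\begin{equation}
E_k\big(e^{-\tau L(d)}\big)\to u^3\Big(U-\frac b2\,\partial_\sigma U-\frac{b^3}2\,\partial_\sigma V\Big),
\qquad w=\sqrt{\sigma+1}.
\label{eq:short}
\end{equation}
The limit is continuous at $\tau=0$, so $L(d)$ converges in law. Its density is computed in Appendix~\ref{app}.

It remains to recognize \eqref{eq:F}. Since $1-2u=u^2(b-1)$ and $1-2u+2u^2=u^2(b+1)$, its right side is $u^3\big((f_1-f_2)+b(f_2-f_3)+b^3f_3\big)$. The definitions of the $f_i$ give
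\begin{align*}
\sigma^3(f_1-f_2)&=(\sigma+4)w-(3\sigma+4)=(w-1)^3,\\
\tfrac43w\sigma^4(f_2-f_3)&=\sigma^2+8\sigma+8-4(\sigma+2)w=(w-1)^4,\\
4w^6\sigma^4f_3&=4\sigma^4\big((\sigma+4)w+3\sigma+4\big)\\
&\qquad-(7\sigma^2+40\sigma+24)w+4(6\sigma^2+13\sigma+6)\\
&=4\sigma^4(1+w)^3-(4+7w)(w-1)^4.
\end{align*}
As $(w-1)/\sigma=1/(1+w)$, these identities say that $f_1-f_2=U$ and
\begin{align*}
f_2-f_3&=\frac{3}{4w(1+w)^4}=-\frac12\,\partial_\sigma U,\\
f_3&=\frac{(1+w)^3}{w^6}-\frac{4+7w}{4w^6(1+w)^4}=-\frac12\,\partial_\sigma V.
\end{align*}
So \eqref{eq:F} and \eqref{eq:short} coincide.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The limit laws come from the exchange of hulls and from the two exponents in \eqref{eq:powers}. The constants $C$, $K_R$ and $K_T$ cancel. This explains why the two families differ only through $c$, which is the length of a step divided by $\kappa$. Formula \eqref{eq:Einf} also gives the joint limit law at any number of distances, with one factor \eqref{eq:scaling} for each.

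Moments converge as well. For $\nu=1$, the right sides of \eqref{eq:Ek} and \eqref{eq:Einf} remain analytic for real $\alpha>1$ as long as $\alpha\bar T(d)<\bar T(\infty)$. By Pringsheim's theorem both formulas hold in that range, so Theorems~\ref{th:one} and~\ref{th:two} hold, with the same proofs, for all $\tau>-1/c$. The variables $L(d)$ thus have a bounded exponential moment. The limiting means and correlations listed in \cite{G} therefore follow by differentiating the three Laplace transforms at the origin.

\appendix
\section{Inverse Laplace transforms}
\label{app}

\subsection*{The density \eqref{eq:density}}
Write $X\leftrightarrow h$ when $X=\int_0^\infty e^{-w^2\ell}h(\ell)\,\mathrm d\ell$, so that $-\partial_\sigma X\leftrightarrow\ell h$. Put $\mathcal E=e^\ell(1-\operatorname{erf}\sqrt\ell)$. We start from the standard pairs
\[
\frac1w\leftrightarrow\frac1{\sqrt{\pi\ell}},\qquad
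\frac1{w^3}\leftrightarrow2\sqrt{\ell/\pi},\qquad
\frac1{w(1+w)}\leftrightarrow\mathcal E.
\]
If $(1+w)^{-j}\leftrightarrow h_j$, differentiation gives $w^{-1}(1+w)^{-j-1}\leftrightarrow2\ell h_j/j$. Combining this with $(1+w)^{-j}=w^{-1}(1+w)^{1-j}-w^{-1}(1+w)^{-j}$, we obtain
\begin{align*}
h_1&=1/\sqrt{\pi\ell}-\mathcal E,\\
h_2&=\mathcal E-2\ell h_1=(2\ell+1)\mathcal E-2\sqrt{\ell/\pi},\\
h_3&=2\ell h_1-\ell h_2=2(\ell+1)\sqrt{\ell/\pi}-\ell(2\ell+3)\mathcal E.
\end{align*}
Thus $U\leftrightarrow h_3$. By partial fractions,
\[
V-1=\frac{14}w+\frac7{w^3}-\frac{10}{1+w}-\frac4{(1+w)^2}-\frac1{(1+w)^3},
\]
so $V-1\leftrightarrow h=(4+20\ell-2\ell^2)/\sqrt{\pi\ell}+(2\ell^2-5\ell+6)\mathcal E$. The limit \eqref{eq:short} therefore corresponds to
\[
u^3\Big(\Big(1+\frac{b\ell}2\Big)h_3+\frac{b^3\ell}2\,h\Big)
=\frac{u^3}2\Big(\ell\,\mathcal E\,q_1+\sqrt{\ell/\pi}\,(q_2-q_1)\Big).
\]
With $L=cb\ell$ we have $w^2\ell=L/c+\tau L$. The density of $L$ is thus the last expression multiplied by $e^{-L/c}/(cb)$. Since $u=1/(1+\sqrt b)$, this is \eqref{eq:density}. The contributions of $V$ and $U$ are the densities that \cite{Gr} associates with hulls of finite and infinite volume respectively.

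\subsection*{The density \eqref{eq:jointdensity}}
This inversion follows \cite[Appendix~A]{G}. By rescaling $L_1$ and $L_2$ we may take $c=1$. Put $\Omega=1/((v-1)\omega)$. As a function of $\tau_2$, the limit \eqref{eq:joint} is a multiple of the transform of a Gamma density. Its inverse is
\begin{equation}
\sqrt{\frac2\pi}\,(v-1)v^2\,\Omega^3\,\frac{t}{(1+\Omega)^3}\exp\Big(-\frac{t^2}{2(1+\Omega)^2}\Big).
\label{eq:half}
\end{equation}
For $f$ entire and $|\Omega|<1$, we have
\[
\frac1{1+\Omega}\,f\Big(\frac t{1+\Omega}\Big)=\sum_{n\geq0}\frac{(-\Omega)^n}{n!}\,\partial_t^n\big(t^nf(t)\big).
\]
For monomials this is the binomial series, and the double series obtained by summing over monomials converges absolutely, locally uniformly in $t$. Taking $f(t)=-e^{-t^2/2}$ and differentiating in $t$ turns \eqref{eq:half} into
\[
\sqrt{\frac2\pi}\,(v-1)v^2\,e^{-t^2/2}\sum_{n\geq0}\frac{(-1)^n\pi_n(t)}{n!}\,\Omega^{n+3}.
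\]
Now $\Omega^{n+3}$ is the Laplace transform in $\tau_1$ of the positive function
\[
\frac{e^{-L_1}L_1^{(n+1)/2}}{(v-1)^{n+3}\,\Gamma(\frac{n+3}2)}.
\]
For large $\tau_1$ we have $\Omega<1$ and the series converges absolutely. Fubini's theorem and the uniqueness of Laplace transforms then allow us to invert it term by term. Since $2\,n!\,\Gamma(\frac{n+3}2)=(n+1)!\,\Gamma(\frac{n+1}2)$, the result is \eqref{eq:jointdensity}.

\end{document}
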